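# Exact loop and cluster densities for critical percolation on isoradial cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exactly the densities of contractible and non-contractible loops of the O(1) dense loop model on a cylinder rolled from any periodic rhombic tiling, in any direction and for either parity of the circumference. We prove a complete asymptotic expansion and evaluate the first two finite-size corrections. On the square lattice this solves the tilt problem left open by Povolotsky and Trofimova. For critical bond percolation it proves the Kleban–Ziff constant $5\sqrt3/24$ on every doubly periodic isoradial graph, and identifies their fitted coefficient $0.180$ as $5\sqrt3/48$.

## 1. Previous results and what is new

To our knowledge, the best previous results are the following.

* **Square lattice rolled along an axis.** Povolotsky [P1] found the loop densities for even circumference $L$. Povolotsky and Trofimova [PT] treated odd $L$, where their formula gives
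$$\nu(L)=\frac{3\sqrt3-5}{2}-\frac{1}{4\sqrt3\,L^2}+\frac{35}{144\sqrt3\,L^4}+O(L^{-6}).$$
* **Tilted square lattice.** For even circumference, Povolotsky [P2] expressed the densities through solutions of linear systems and studied the corrections numerically. The odd tilted case and the tilt-dependent asymptotic expansion are posed as open problems in [PT].
* **Other lattices.** The bulk cluster density is known for the triangular as well as the square lattice [TL, BTA], and there are exact values for a few small circumferences [CS].
* **Universality.** Ziff, Finch and Adamchik [ZFA] observed that the leading correction to the cluster number is universal. Kleban and Ziff [KZ] predicted its cylinder coefficient $5\sqrt3/24$ from conformal field theory. They fitted the next coefficient on $\mathbb Z^2$ as $0.180$. The leading term for non-contractible loops was predicted in [A].

Recent results on large-scale geometry, such as [HM], concern macroscopic loops. Here all loops are counted, and those results are not used.

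This paper proves three new results.

1. An exact formula for every periodic rhombic tiling, every period and both parities (Theorem 1). It covers the models of [P1, P2, PT], the odd tilted square lattice, and the anisotropic square, triangular and honeycomb lattices. The proof does not use the Bethe ansatz.
2. An asymptotic expansion to all orders, uniform in the direction of rolling, with explicit first two corrections (Theorems 2 and 3, Corollary 4).
3. The Kleban–Ziff cylinder formula for all doubly periodic isoradial graphs, together with its next term (Corollary 5).

The functions $H_\pm$ below are inhomogeneous versions of the $Q$ and $P$ functions of Fridkin, Stroganov and Zagier [FSZ, S], whose differentiation of the Wronskian suggested the form of the answer. The Bessel comparison in Section 6 is borrowed from Riemann–Hilbert analysis of orthogonal polynomials [KMVV].

## 2. Results

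### The model

Let $\mathcal T$ be an edge-to-edge tiling of $\mathbb C$ by rhombi of side 1, with finitely many edge directions, invariant under a translation $\omega\neq0$. It tiles the cylinder $\mathbb C/\omega\mathbb Z$.

In each rhombus, independently, join the midpoints of the sides by two disjoint arcs. If the angles are $\theta$ and $\pi-\theta$, the arcs cut off the two corners of angle $\pi-\theta$ with probability
$$p(\theta)=\frac{\sin(\theta/3)}{\sin((\pi+\theta)/3)},$$
and the other two corners with probability $1-p(\theta)=p(\pi-\theta)$. For squares this is the model of [PT].

A *cut* is an edge path from a vertex $v$ to $v+\omega$ whose steps $e^{i\theta_1},\dots,e^{i\theta_L}$ lie in an open half-plane. Cuts exist by Lemma 6. Fix one, and rotate the plane so that $\max\theta_j=-\min\theta_j$. Then
$$|\theta_j|\le\pi/2-\delta,\qquad L\sin\delta\le|\omega|\le L,$$
where $\delta>0$ depends only on $\mathcal T$. The parity of $L$ does not depend on the cut, because the planar edge graph is bipartite.

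### The exact formula

For $s=\pm1$ put $\mu_k^s=k+s(-1)^k/6$. With $\theta_0=\alpha$, define
$$H_s(\alpha)=\frac{\det\big[e^{i\mu^s_k\theta_j}\big]_{j,k=0}^L}{\det\big[e^{ik\theta_j}\big]_{j,k=0}^L},\tag{1}$$
taking the limit when some $\theta_j$ coincide. Set
$$\begin{aligned}
W&=H_+(\alpha)H_-(\alpha-\pi)+H_-(\alpha)H_+(\alpha-\pi),\\
X(\alpha)&=\big[H_+(\alpha)H_-(\alpha-\pi)-H_-(\alpha)H_+(\alpha-\pi)\big]/W,\\
Z(\alpha)&=\big[H_+'(\alpha)H_-(\alpha-\pi)+H_-'(\alpha)H_+(\alpha-\pi)\big]/W.
\end{aligned}$$
We will see that $W$ is a nonzero constant. Define
$$E_{nc}=\begin{cases}-i\sqrt3\,X,&L\text{ even},\\0,&L\text{ odd},\end{cases}
\qquad E_c=3\sqrt3\,Z+\tfrac12E_{nc},\tag{2}$$
$$\rho(\theta)=\frac12+\frac{3\sqrt3}{2\sin\theta}-\frac{\sqrt3}{2}\Big(\cot\frac\theta3+\cot\frac{\pi-\theta}3\Big).$$
The letter $E$ stands for either $E_c$ or $E_{nc}$. For an oriented edge $e=\pm e^{i\alpha}$ with $0\le\alpha<\pi$, write $E(e)=\pm E(\alpha)$.

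**Theorem 1.** Let $v,v'$ be vertices with $\operatorname{Im}((v'-v)/\omega)>0$, and let $\gamma$ be any edge path from $v$ to $v'$. Let $\mathcal C$ be the union of the rhombi between the circles $v+\mathbb R\omega$ and $v'+\mathbb R\omega$. The numbers of contractible and non-contractible loops in $\mathcal C$ satisfy
$$\mathbb E N_c=\sum_{R\subset\mathcal C}\rho(\theta_R)+\sum_{e\in\gamma}E_c(e)+O(1),\qquad
\mathbb E N_{nc}=\sum_{e\in\gamma}E_{nc}(e)+O(1).$$
Here $\theta_R$ is either angle of the rhombus $R$, and $O(1)$ depends only on $\mathcal T$ and $\omega$.

Suppose $\mathcal T$ has a second period $\omega'$ with $\operatorname{Im}(\bar\omega\omega')>0$, and let $\gamma$ join $v$ to $v+\omega'$. Then the two loop densities per unit area are **exactly** $\nu_c=\nu_\infty+\mathcal E_c$ and $\nu_{nc}=\mathcal E_{nc}$, where
$$\nu_\infty=\frac{\sum_R\rho(\theta_R)}{\sum_R\sin\theta_R},\qquad
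\mathcal E=\frac1{\operatorname{Im}(\bar\omega\omega')}\sum_{e\in\gamma}E(e).\tag{3}$$
The sums over $R$ run over a fundamental domain.

For example, take the square lattice with $\omega=3$. Up to constant factors,
$$H_+=\frac{\sin(4\alpha/3)-2\sin(2\alpha/3)}{\sin^3(\alpha/2)},\qquad H_-=\frac{\sin(5\alpha/3)-5\sin(\alpha/3)}{\sin^3(\alpha/2)}.$$
Then $E_c(\pi/2)=\frac{31}4-\frac{9\sqrt3}2$ and $\nu_c=\frac1{12}$, as in [PT].

### Asymptotics

Put $w=e^{i\alpha}/\omega$ and $\tau_k=\omega^{-k}\sum_je^{ik\theta_j}$ for $k=3,5,\dots$. Give $w,\bar w$ weight 1, and give $\tau_k,\bar\tau_k$ weight $k-1$. A monomial of weight $d$ is $O(L^{-d})$.

**Theorem 2.** For each type of loop and each parity of $L$, there are polynomials $P_1,P_3,\dots$ in these variables, with rational coefficients and $P_d$ homogeneous of weight $d$, such that for every $K$
$$E(\alpha)=\tfrac1{\sqrt3}\operatorname{Im}(P_1+P_3+\dots+P_{2K-1})+O(L^{-2K-1}).$$
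The error is uniform in $0\le\alpha\le\pi$ and $|\theta_j|\le\pi/2-\delta$. In particular,
$$E(\alpha)=c_0\operatorname{Im}\Big\{w\big[1+c_1|w|^2+c_2(w^2-\tau_3)\big]\Big\}+O(L^{-5}),$$
with the following constants.

| Loops | $c_0$ | $c_1$ | $c_2$ |
|---|---|---|---|
| $L$ odd, contractible | $-1/(4\sqrt3)$ | $-35/72$ | $35/144$ |
| $L$ even, contractible | $1/(4\sqrt3)$ | $-11/24$ | $35/48$ |
| $L$ even, non-contractible | $1/\sqrt3$ | $1/36$ | $35/72$ |
| $L$ even, all loops | $5/(4\sqrt3)$ | $-5/72$ | $77/144$ |

**Theorem 3.** Fix a doubly periodic $\mathcal T$. Let $\omega$ range over its periods of one parity, with $\ell=|\omega|\to\infty$. Then $\mathcal E$ has a complete asymptotic expansion in $\ell^{-2}$, uniform in the direction of $\omega$. Its coefficients are trigonometric polynomials in that direction, and
$$\mathcal E=\frac{c_0}{\ell^2}\Big(1+\frac{c_1+2c_2\chi}{\ell^2}\Big)+O(\ell^{-6}).$$
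Here $\chi$ is the area-weighted mean of $\cos4\psi_R$ over the rhombi, and $\psi_R$ is the angle between $\omega$ and either diagonal of $R$.

**Corollary 4 (tilted square lattice).** Let $\omega=m_1+im_2=\ell e^{i\varphi}$ with $m_1,m_2\in\mathbb Z$. If $m_1+m_2$ is odd, then
$$\nu_c=\frac{3\sqrt3-5}2-\frac1{4\sqrt3\,\ell^2}+\frac{35(1+\cos4\varphi)}{288\sqrt3\,\ell^4}+O(\ell^{-6}).$$
If $m_1+m_2$ is even, then
$$\nu_c=\frac{3\sqrt3-5}2+\frac1{4\sqrt3\,\ell^2}-\frac{11+35\cos4\varphi}{96\sqrt3\,\ell^4}+O(\ell^{-6}),$$
$$\nu_{nc}=\frac1{\sqrt3\,\ell^2}+\frac{1-35\cos4\varphi}{36\sqrt3\,\ell^4}+O(\ell^{-6}).$$
All higher coefficients are polynomials in $\cos4\varphi$.

At $\varphi=0$ these agree with the expansions in [PT] and [P1].

Now colour the vertices of $\mathcal T$ alternately black and white. The black diagonals form an isoradial graph, which descends to the cylinder when $L$ is even. Call a diagonal open if no arc crosses it. This is critical bond percolation on that graph [GM].

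**Corollary 5 (clusters).** On a doubly periodic isoradial graph of circumradius 1, rolled along any period of length $\ell$, the mean number of clusters per unit area is
$$\frac{\sum_R\big(\rho(\theta_R)+\theta_R/\pi-p(\theta_R)\big)}{2\sum_R\sin\theta_R}
+\frac{5\sqrt3}{24\,\ell^2}\Big(1+\frac{77\chi-5}{72\,\ell^2}\Big)+O(\ell^{-6}),$$
where $\theta_R$ is the angle at the black corners.

In particular, let the circumference be $N$ lattice spacings. The correction to the number of clusters per site is, up to $O(N^{-6})$,
$$\frac{5\sqrt3}{24N^2}+\frac{5\sqrt3}{48N^4}\quad\text{on }\mathbb Z^2\text{ rolled along an axis},$$
$$\frac5{16N^2}-\frac{25}{3456N^4}\quad\text{on the triangular lattice rolled in any direction}.$$

The value $5\sqrt3/48=0.1804\ldots$ matches the fit in [KZ, Eq. (11)].

## 3. Sweeping the cylinder

Two moves push a cut upwards.

* A *flip* crosses a rhombus spanned by consecutive steps with $\theta_j<\theta_{j+1}$, indices taken modulo $L$. It exchanges these two steps.
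* A *row* translates the cut by $e^{i\alpha}$, where $\max\theta_j<\alpha<\min\theta_j+\pi$, across a ring of $L$ rhombi.

**Lemma 6.** Any two vertices are joined by a path whose steps lie in an open half-plane. Any cut belongs to a two-sided sequence of cuts, related by flips and rows, that sweeps the whole cylinder.

The first assertion is known (see [BMS]). We include a proof.

*Proof.* Fix vertices $v\ne v'$. For a unit vector $\xi$, a *$\xi$-line* is a bi-infinite edge path through $v$ whose steps have positive scalar product with $\xi$. All angles are less than $\pi$, so each vertex has an edge pointing into any given open half-plane. Hence $\xi$-lines exist.

Suppose that $v'$ lies on no $\xi$-line, for any $\xi$. For fixed $\xi$, it then lies on the same side of all $\xi$-lines. Indeed, if it lay between two of them, a $\xi$-monotone path from $v'$ towards the level of $v$ would meet one of them, and this would produce a $\xi$-line through $v'$. The side is locally constant in $\xi$, since a $\xi$-line is also a $\xi'$-line for $\xi'$ near $\xi$. But the side is reversed by $\xi\mapsto-\xi$, a contradiction.

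For the second assertion, let $e^{i\alpha_j}$, with $\theta_j<\alpha_j<\theta_j+\pi$, be the other side of the rhombus above step $j$. At the vertex between steps $j$ and $j+1$, the rhombi above these steps occupy the sectors $[\alpha_j,\theta_j+\pi]$ and $[\theta_{j+1},\alpha_{j+1}]$. Either they are the same rhombus and a flip is possible, or $\alpha_{j+1}\le\alpha_j$. If no flip is possible, periodicity forces all $\alpha_j$ to be equal, so a row is possible.

Every cut obtained has length $L$, and every move sweeps an area bounded below. So the moves exhaust the upper half of the cylinder. Rotation by $\pi$ handles the lower half. ∎

## 4. The functions $H_\pm$

In this section the $\theta_j$ are arbitrary in $(-\pi/2,\pi/2)$. Write
$$y=e^{i\alpha},\qquad y_j=e^{i\theta_j},\qquad B(y)=\prod_{j=1}^L\frac{y_j-y}{y_j+y}.$$
Note that $|B(y)|<1$ for $y>0$.

The ratio (1) is holomorphic wherever all $|\operatorname{Re}(\theta_j-\theta_k)|<2\pi$. In particular $H_s$ is holomorphic for $|\operatorname{Re}\alpha|\le3\pi/2$. Expanding along the row $j=0$ gives
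$$H_s(\alpha)=\frac{f_s(\alpha)}{\prod_j(y_j-y)},\qquad f_s(\alpha)=\sum_{k=0}^Lf_{s,k}\,e^{i\mu^s_k\alpha}.$$
Since $2\sin\pi\mu_k^s=s$,
$$H_s(\alpha+\pi)-H_s(\alpha-\pi)=s\,i\,B(y)H_s(\alpha).\tag{4}$$
Put $s^*=-(-1)^Ls$. Then $L-\mu^s_{L-k}=\mu_k^{s^*}$, so reversing the columns in (1) gives
$$H_{s^*}(\alpha)=\overline{H_s(\bar\alpha)}.\tag{5}$$

**Lemma 7.** $W$ is a nonzero constant, and $f_{s,0}$ and $f_{s,L}$ are nonzero.

*Proof.* By (4), $W$ is $\pi$-periodic. It is holomorphic for $0\le\operatorname{Re}\alpha\le\pi$. It tends to $\sqrt3f_{+,L}f_{-,L}$ as $y\to\infty$, and to $\sqrt3f_{+,0}f_{-,0}/\prod y_j^2$ as $y\to0$. So $W$ is constant, and it suffices to show $f_{s,L}\ne0$.

Suppose $f_{s,L}=0$. This coefficient is a possibly confluent minor, so some nonzero combination $f$ of the $e^{i\mu_k^s\alpha}$, $k<L$, vanishes at $\theta_1,\dots,\theta_L$ with multiplicity. Then $H=f/\prod(y_j-y)$ is holomorphic in $y\in\mathbb C\setminus(-\infty,0]$ and satisfies (4). It is $O(|y|^{-1/6})$ at $0$ and $O(|y|^{-5/6})$ at $\infty$, so it lies in $L^2(0,\infty)$. Cauchy's formula gives
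$$H(y)=-\frac s{2\pi}\int_0^\infty\frac{B(\xi)H(\xi)}{\xi+y}\,d\xi .$$
By Hilbert's inequality, the kernel $1/(\xi+y)$ has norm $\pi$ on $L^2(0,\infty)$. Hence $\|H\|\le\frac12\|H\|$, a contradiction. ∎

By (5), $E_c$ and $E_{nc}$ are real for $\alpha\in[0,\pi]$. From (4) and $W'=0$ we get
$$X(\alpha)+X(\alpha+\pi)=\frac{2iBH_+H_-}W,\qquad Z(\alpha)+Z(\alpha+\pi)=\frac{iB(H_+'H_--H_-'H_+)}W.$$
Since $B(y_j)=0$, it follows that
$$E(\theta_j)+E(\theta_j+\pi)=0\qquad(1\le j\le L).\tag{6}$$

The function $\rho$ is holomorphic for $-\pi<\operatorname{Re}\theta<2\pi$. It satisfies
$$\rho(0)=0,\quad\rho(\pi-\theta)=\rho(\theta),\quad\rho(\pm i\infty)=\tfrac12,\quad\rho(\theta)+\rho(-\theta)=p(\theta)p(-\theta).\tag{7}$$
Both sides of the last identity equal $1-\frac34\big/\big(\sin\frac{\pi+\theta}3\sin\frac{\pi-\theta}3\big)$.

For distinct $\theta_j$, say that a pair $(F_c,F_{nc})$ has **property (P)** if:

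* both functions are meromorphic and $3\pi$-periodic, with at most simple poles, located at $\theta_j-\pi$ modulo $3\pi$;
* as $\operatorname{Im}\alpha\to\pm\infty$, $F_c\to\lfloor L/2\rfloor$, while $F_{nc}\to1$ for even $L$ and $F_{nc}\to0$ for odd $L$.

**Lemma 8.** The pair $\big(E_c(\alpha)+\sum_j\rho(\alpha-\theta_j),\ E_{nc}(\alpha)\big)$ has property (P).

*Proof.* We have $3\mu_k^s\equiv s/2\pmod2$. So any product of a translate of $f_+$ or $f_+'$ with a translate of $f_-$ or $f_-'$ is $3\pi$-periodic. Therefore $X$ is $3\pi$-periodic, and so is
$$Z+\sum_j\frac1{2\sin(\alpha-\theta_j)}=\frac{f_+'(\alpha)f_-(\alpha-\pi)+f_-'(\alpha)f_+(\alpha-\pi)}{W\prod_j(y_j^2-y^2)}-\sum_j\frac{iy^2}{y^2-y_j^2}.$$
Both functions of the pair are thus $3\pi$-periodic, with at most simple poles in $\theta_j+\pi\mathbb Z$. They are regular at $\theta_j$ and $\theta_j+\pi$, because $H_\pm$ and $\rho$ are regular at the arguments involved.

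By Lemma 7, at each end of the strip one of $H_\pm$ behaves like a nonzero multiple of $e^{i\alpha/6}$, and the other like a nonzero multiple of $e^{-i\alpha/6}$. Hence $Z\to-1/(6\sqrt3)$. For even $L$ the first of these is $H_+$ at both ends, so $X\to i/\sqrt3$. The required limits follow from (2) and (7). ∎

## 5. Proof of Theorem 1

### 5.1 Transfer matrices

A *link pattern* is an isotopy class of $\lfloor L/2\rfloor$ disjoint arcs in a half-infinite cylinder, pairing $L$ marked boundary points. For odd $L$, the remaining point is joined to infinity by a disjoint defect line, whose winding is not recorded. Let $V$ be the span of the link patterns, and let $\Sigma:V\to\mathbb C$ be the sum of coordinates.

A layer of arcs glued on top acts on $V$. Each contractible loop it closes gives a factor $n=2\cos\lambda$, and each non-contractible loop gives a factor $\tilde n$. We work near $\lambda=\pi/3$ and $\tilde n=1$. Put
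$$q(\theta)=\frac{\sin(\lambda\theta/\pi)}{\sin(\lambda\theta/\pi)+\sin(\lambda(\pi-\theta)/\pi)}.$$
Then $q(\pi-\theta)=1-q(\theta)$, and $q=p$ when $n=1$.

A permutation $\sigma$ records the order $\theta_{\sigma(1)},\dots,\theta_{\sigma(L)}$ of the steps of a cut. We use three operators.

* $R_k(\theta)=1-q(\theta)+q(\theta)\mathsf e_k$ for $1\le k<L$, where $\mathsf e_k$ is the Temperley–Lieb cup and cap at points $k,k+1$. A flip is $R_k(\theta_{\sigma(k+1)}-\theta_{\sigma(k)})$.
* $T_\sigma(\alpha)$ adds a ring of $L$ tiles. Tile $k$ joins bottom to right and top to left with weight $q(\alpha-\theta_{\sigma(k)})$. It makes the other pairing with the complementary weight. This is a row.
* $\Omega$ relabels point $k$ as $k-1$ modulo $L$. Thus $\Omega^L=1$.

The following facts are standard (see [B, DZZ]). The $R_k$ satisfy
$$R_k(\theta)R_{k+1}(\theta+\theta')R_k(\theta')=R_{k+1}(\theta')R_k(\theta+\theta')R_{k+1}(\theta),$$
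$$R_k(\theta)R_k(-\theta)=1+(n-1)q(\theta)q(-\theta).\tag{8}$$
For fixed $\sigma$, the $T_\sigma(\alpha)$ commute. The flip operators, for either sign of their argument, and $\Omega$ intertwine $T_\sigma(\alpha)$ with the transfer matrix of the permuted order.

At $n=\tilde n=1$ the matrix $T_\sigma(\pi/2)$ is stochastic. A row of alternating tiles produces the short arcs $(1,2),(3,4),\dots$ from every pattern, so the eigenvalue 1 is algebraically simple. Its eigenline therefore continues analytically in $(n,\tilde n)$. This line is preserved by all $T_\sigma(\alpha)$; call the eigenvalue $\Lambda(\alpha)$. Flips and $\Omega$ map these eigenlines to one another, so $\Lambda$ does not depend on $\sigma$.

Let $\mathcal M$ be a product of these operators. Let $\Psi$ be an analytic vector that is a probability vector at $n=\tilde n=1$. At that point,
$$\partial_n\Sigma(\mathcal M\Psi)=\mathbb E_\Psi[\text{number of contractible loops closed by }\mathcal M]+\Sigma(\partial_n\Psi).\tag{9}$$
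The dependence of $q$ on $n$ contributes nothing, because $\Sigma\mathcal M=\Sigma$ at $n=\tilde n=1$ for arbitrary values of the $q$'s. The same formula holds for $\partial_{\tilde n}$ and non-contractible loops.

Let $F_c=\partial_n\Lambda$ and $F_{nc}=\partial_{\tilde n}\Lambda$, evaluated at $n=\tilde n=1$.

**Lemma 9.** For distinct $\theta_j$, the pair $(F_c,F_{nc})$ has property (P).

*Proof.* Apply (9) to $T_\sigma(\alpha)$ and its eigenvector. Each $F$ is a polynomial in the numbers $p(\alpha-\theta_j)$, of degree at most one in each, with coefficients independent of $\alpha$. This gives the periodicity and the poles.

As $\operatorname{Im}\alpha\to\pm\infty$, the ratio $(1-q)/q$ tends to $A^2=-e^{\pm i\lambda}$. Note that $-A^2-A^{-2}=n$ and $(A+A^{-1})^2=2-n$. In the limit, $(A+A^{-1})^LT_\sigma$ is the Kauffman bracket expansion of a ring passing over all $L$ strands.

The bracket is invariant under the second Reidemeister move [K], so the ring slides down past all arcs. For even $L$ it becomes a non-contractible loop. For odd $L$ it crosses the defect once, and both smoothings return the same pattern, which gives a factor $A+A^{-1}$.

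So $\Lambda$ tends to $\tilde n(2-n)^{-L/2}$ for even $L$, and to $(2-n)^{-(L-1)/2}$ for odd $L$. The convergence is locally uniform in complex $(n,\tilde n)$, and differentiating gives the stated limits. ∎

### 5.2 Removing the bulk term

We now work to first order in $(n-1,\tilde n-1)$. Put
$$\hat R_k(\theta)=e^{-(n-1)\rho(\theta)}R_k(\theta),\qquad\hat T_\sigma(\alpha)=e^{-(n-1)\sum_j\rho(\alpha-\theta_j)}T_\sigma(\alpha).$$
The corresponding eigenvalue is $\hat\Lambda=1+(n-1)U_c+(\tilde n-1)U_{nc}$, where
$$U_c=F_c-\sum_j\rho(\alpha-\theta_j),\qquad U_{nc}=F_{nc}.$$

By (7) and (8), $\hat R_k(\theta)\hat R_k(-\theta)=1$. The normalised flips, viewed as maps between copies of $V$ indexed by $\sigma$, therefore satisfy all the Coxeter relations of the symmetric group. Starting from one eigenvector with coordinate sum 1, we obtain eigenvectors $\Psi_\sigma$ that the normalised flips map exactly to one another. At $n=\tilde n=1$ they are probability vectors.

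Let $j=\sigma(1)$ and $\sigma'=(\sigma(2),\dots,\sigma(L),\sigma(1))$. Since $q(0)=0$ and $q(\pi)=1$, one tile is frozen in each of the two rows below. Reading off the other tiles gives
$$T_\sigma(\theta_j)=R_1(\theta_j-\theta_{\sigma(2)})\cdots R_{L-1}(\theta_j-\theta_{\sigma(L)})\,\Omega,$$
$$T_{\sigma'}(\theta_j+\pi)=R_{L-1}(\theta_{\sigma(L)}-\theta_j)\cdots R_1(\theta_{\sigma(2)}-\theta_j)\,\Omega^{-1}.$$
By (7), both identities also hold with hats. The vector $\Omega\Psi_\sigma$ is a multiple of $\Psi_{\sigma'}$. The first identity shows that the multiple is $\hat\Lambda(\theta_j)$, and the second shows that its inverse is $\hat\Lambda(\theta_j+\pi)$. Using also $\Omega^L=1$, we obtain
$$\Omega\Psi_\sigma=\hat\Lambda(\theta_{\sigma(1)})\Psi_{\sigma'},\qquad U(\theta_j)+U(\theta_j+\pi)=0,\qquad\sum_jU(\theta_j)=0.\tag{10}$$

### 5.3 Identification

We claim that $U=E$. Take distinct $\theta_j$. By Lemmas 8 and 9,
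$$U(\alpha)-E(\alpha)=\sum_kd_k\cot\frac{\alpha-\theta_k+\pi}3\qquad\text{with}\quad\sum_kd_k=0.$$
By (6) and (10), for every $j$,
$$\sum_kd_k\Big(\cot\frac{\theta_j-\theta_k+\pi}3+\cot\frac{\theta_j-\theta_k-\pi}3\Big)=0.$$

These $L+1$ linear equations for the $d_k$ have coefficients holomorphic in the region $|\operatorname{Re}\theta_j|<\pi/2$. Put $\theta_j=ijt$ and let $t\to+\infty$. The equations become $\sum_kd_k=0$ and $\sum_k\operatorname{sgn}(j-k)d_k=0$. They force $d_1=0$ and $d_j+d_{j+1}=0$, so $d=0$.

Thus some $L\times L$ minor is not identically zero, and $U=E$ for a dense set of real $\theta_j$. Both sides are continuous in the $\theta_j$, by the simplicity of the eigenvalue and Lemma 7. This proves the claim.

### 5.4 Counting loops

The sum of $E(e)$ around a rhombus vanishes, because opposite sides are parallel. The sum along a cut vanishes by (6) and (10). So $\sum_{e\in\gamma}E(e)$ depends only on the endpoints of $\gamma$ in the cylinder.

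Adding or removing a rhombus changes the number of loops by at most two. At the cost of an $O(1)$ error, we may therefore replace $\mathcal C$ by the region between two cuts of Lemma 6 passing through $v$ and $v'$.

Number the steps of the moving cut from a marked vertex. Before a flip at the marked vertex, move the mark one step along the cut, which applies $\Omega$. A row moves the mark by $e^{i\alpha}$. The mark thus traces a path $\gamma_0$ from the first cut to the last. Let $\sigma$ and $\tilde\sigma$ be the initial and final orders, and let $\mathcal M$ be the product of all operators used. By Section 5.2, to first order,
$$\mathcal M\Psi_\sigma=e^{(n-1)\sum_{R\subset\mathcal C}\rho(\theta_R)}\prod_{e\in\gamma_0}\big(1+(n-1)E_c(e)+(\tilde n-1)E_{nc}(e)\big)\,\Psi_{\tilde\sigma}.$$

Apply $\Sigma$, differentiate, and use (9). The derivatives of the finitely many $\Psi_\sigma$ contribute $O(1)$. At most $L/2$ of the loops counted use arcs of the initial pattern. Finally, the endpoints of $\gamma_0$ are joined to $v$ and $v'$ by at most $L$ steps along the two cuts. This proves Theorem 1. ∎

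## 6. Proof of Theorem 2

Fix $s$, and regard $H=H_s$ as a function of $y$ on the slit plane $|\arg y|\le\pi$, including both banks of the slit. The point $-y$ is taken in the same slit plane. We assume that $L$ is large. Constants depend only on $\delta$ and the order of the expansion.

### Step 1. A Bessel model at the origin

For $|y|<1$ we have $B=e^{-2\zeta}$, where
$$\zeta(y)=\sum_j\operatorname{artanh}(y/y_j)=\bar\omega y+\sum_{k=3,5,\dots}\frac{\bar\tau_k}k(\bar\omega y)^k.$$
Here $|\arg\omega|\le\pi/2-\delta$, and $\zeta=\bar\omega y(1+O(|y|^2))$ uniformly. So there is $r=r(\delta)<1/4$ such that $|\zeta|\asymp L|y|$ and $|\arg\zeta|\le3\pi/2-\delta/2$ on the slit disc $|y|\le3r$.

Put
$$k_+(\zeta)=\sqrt{2\zeta/\pi}\,e^\zeta K_{1/3}(\zeta),\qquad k_-(\zeta)=\sqrt{2\zeta/\pi}\,e^\zeta K_{2/3}(\zeta).$$
In the sector above, with $t=1/(72\zeta)$, these have uniform asymptotic series with rational coefficients [DLMF, §10.40]:
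$$k_+\sim1-5t+\tfrac{385}2t^2-\tfrac{85085}6t^3+\cdots,\qquad k_-\sim1+7t-\tfrac{455}2t^2+\tfrac{95095}6t^3-\cdots.\tag{11}$$

Let $G_\pm(y)=k_\pm(\zeta(y))$. The identity $K_\nu(e^{i\pi}\zeta)+K_\nu(e^{-i\pi}\zeta)=2\cos(\pi\nu)K_\nu(\zeta)$ [DLMF, §10.34] shows that $G_s$ satisfies the same relation (4) as $H_s$. Consequently the two functions
$$H(y)G_s(-y)-H(-y)G_s(y),\qquad H(y)G_{-s}(-y)+H(-y)G_{-s}(y)\tag{12}$$
have no jump across the real axis. They are $O(|y|^{-1/3})$ at $0$, so they are holomorphic for $|y|<3r$. Their half-sum is
$$\Phi(y)=a(-y)H(y)+s\,b(y)H(-y),\qquad a=\tfrac12(G_++G_-),\quad b=\tfrac12(G_--G_+).$$
For $r/4\le|y|\le2r$ we have $a=1+O(1/L)$ and $b=O(1/L)$.

By (5), the *mirror* statements hold at infinity, with $s$ replaced by $s^*$ and $\zeta(y)$ by $\overline{\zeta(1/\bar y)}$.

### Step 2. Removing the slit

Let $D_\varrho$ be the slit annulus $\varrho\le|y|\le1/\varrho$, and let $M=\sup_{D_{2r}}|H|>0$. By the maximum principle, $|\Phi|\le CM$ for $|y|\le2r$. For $r/4\le|y|\le2r$ we can solve for $H(\pm y)$ in terms of $\Phi(\pm y)$, since the matrix is $I+O(1/L)$. Together with the mirror argument, this gives $|H|\le CM$ on $D_{r/4}$.

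In a fixed complex neighbourhood of $[r/2,2/r]$, each factor of $B$ has modulus at most $e^{-c}$ for some $c>0$. Put
$$J(y)=-\frac s{2\pi}\int_{r/2}^{2/r}\frac{B(\xi)H(\xi)}{\xi+y}\,d\xi.$$
Deforming the contour away from $-y$ within this neighbourhood shows that $J$ and $J'$ are $O(Me^{-cL})$ on $D_r$.

The functions $J$ and $H$ have the same jump on $(-2/r,-r/2)$. So $h=H-J=\sum_{k\in\mathbb Z}h_ky^k$ is holomorphic for $r/2<|y|<2/r$. Set
$$\|h\|^2=\sum_k|h_k|^2r^{-2|k|}.$$
By Cauchy–Schwarz, $|h|+|h'|\le C\|h\|$ on $D_{2r}$. Hence $M\le C\|h\|$ for large $L$.

### Step 3. A contraction

Fix $m$, and let $a_m,b_m$ be the series for $a,b$ truncated before $t^m$. Let $\Pi_-$ be the projection onto negative powers of $y$ on the circle $|y|=r$. On its range, $\|\cdot\|$ is the normalised $L^2$ norm of that circle. Since $\Pi_-\Phi=0$,
$$\Pi_-h=-\Pi_-\big[(a_m(-y)-1)h(y)+s\,b_m(y)h(-y)\big]+O(L^{-m}\|h\|).$$
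Add the mirror equation for the positive powers. The result has the form
$$h=h_0+\mathcal Sh+O(L^{-m}\|h\|),\qquad\|\mathcal S\|=O(1/L).$$
In particular $h_0\ne0$. Rescaling $H_\pm$ does not change $X$ or $Z$, so we may take $h_0=1$. Then, uniformly on the slit unit circle,
$$H=\sum_{k<m}\mathcal S^k1+O(L^{-m}),\tag{13}$$
and this relation may be differentiated once.

Put $x=1/(72\bar\omega y)$ and $x^*=y/(72\omega)$. On the unit circle, $x^*=w/72$ and $x=\bar w/72$. The Laurent series
$$t=x\Big(1+\sum_{k=3,5,\dots}\tfrac1k\bar\tau_k(72x)^{1-k}\Big)^{-1}$$
is homogeneous of weight 1. Take a polynomial of weight $d$ in $x,x^*,\tau_k,\bar\tau_k$, multiply it by $t^j$, and apply $\Pi_-$. Only finitely many monomials survive, and in each the exponent of $x$ exceeds that of $x^*$. So the result is a polynomial of weight $d+j$. The mirror operation behaves in the same way. Therefore (13) is an expansion in weighted homogeneous polynomials with rational coefficients.

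Write the series for $\log H_s$ as $g_s+o_s$, where $g_s$ is even and $o_s$ is odd in $y$. These are also its parts of even and odd weight. Insert them into the definitions of $X$ and $Z$, after subtracting $W'/(2W)=0$ from $Z$. With primes denoting $\partial_\alpha$, this gives
$$X\sim\tanh(o_+-o_-),\qquad Z\sim\tfrac12(o_+'+o_-')+\tfrac12X\,(g_+'-g_-').\tag{14}$$
Thus $E$ has an expansion equal to $i\sqrt3$ times a rational series with only odd weights. Since $E$ is real, taking real parts proves the first assertion of Theorem 2.

### Step 4. The terms of weight at most three

Write $k_s\sim1+u_1t+u_2t^2+u_3t^3+\cdots$, and let $u_1^*$ be the coefficient of $t$ in $k_{s^*}$. Put $\epsilon=xx^*$ and $\beta=\bar\tau_3/(3\cdot72^2)$. To the accuracy needed,
$$t=x-\beta/x,\qquad t^2=x^2-2\beta,\qquad t^3=x^3-3\beta x.$$

The series for $H$ is determined by the absence of negative powers of $y$ in (12), and by the mirror condition. The coefficients of $y^{-1},y^{-2},y^{-3}$ give, through weight three,
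$$H=1+(u_1+u)x+u_2x^2+u_3x^3+\text{mirror terms},$$
where the weight-two correction $u$ satisfies
$$u+u_1u_2\beta+u_2(u_1^*\epsilon-2u_1\beta)+3u_3\beta=0.$$
The mirror terms are the complex conjugates of the corresponding terms for $s^*$. The coefficient of $x$ in $\log H$ is therefore
$$u_1+(u_1u_2-3u_3)\beta+(u_1^2-2u_2)u_1^*\epsilon.$$
Using (11), and omitting constants and mirror terms, we find
$$\begin{aligned}
\log H_+&=(-5+41580\beta-360u_1^*\epsilon)\,x+180x^2-13260x^3+\cdots,\\
\log H_-&=(7-49140\beta+504u_1^*\epsilon)\,x-252x^2+17556x^3+\cdots.
\end{aligned}$$
In these two lines, $u_1^*$ equals $-5$ and $7$ respectively for odd $L$. It equals $7$ and $-5$ respectively for even $L$.

Substitute into (14), dropping errors $O(L^{-5})$. For even $L$,
$$X=2i\operatorname{Im}\big\{x^*\big[12+1728\epsilon+30240(x^{*2}-3\bar\beta)\big]\big\}.$$
For either parity, the two parts of $Z$ are
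$$\begin{aligned}
\tfrac12(o_+'+o_-')&=-2\operatorname{Im}\big\{x^*\big[1-3780\bar\beta+6444x^{*2}+\kappa\epsilon\big]\big\},\\
\tfrac12X(g_+'-g_-')&=2\operatorname{Im}\big\{5184\,x^*\big[x^{*2}-(-1)^L\epsilon\big]\big\},
\end{aligned}$$
where $\kappa=2664$ for odd $L$ and $\kappa=-2520$ for even $L$.

Now use $\epsilon=|w|^2/5184$ and $x^{*2}-3\bar\beta=(w^2-\tau_3)/5184$. We obtain
$$-i\sqrt3X=\tfrac1{\sqrt3}\operatorname{Im}\big\{w\big[1+\tfrac1{36}|w|^2+\tfrac{35}{72}(w^2-\tau_3)\big]\big\}\qquad(L\text{ even}),$$
$$3\sqrt3Z=-\tfrac1{4\sqrt3}\operatorname{Im}\big\{w\big[1+\kappa'|w|^2+\tfrac{35}{144}(w^2-\tau_3)\big]\big\},$$
with $\kappa'=-35/72$ for odd $L$ and $\kappa'=37/72$ for even $L$. Together with (2), this gives the table. ∎

## 7. Proofs of Theorem 3 and the corollaries

**Proof of Theorem 3.** For odd $k$, the sum of $e^k$ around a rhombus vanishes. So there is a continuous function $\phi_k$ on the plane, affine on each rhombus, whose increment along each edge $e$ is $e^k$. Its differential is doubly periodic. Its increment over a period $z$ is therefore $M_k(z)$, where the real-linear map $M_k$ is the area mean of $d\phi_k$. In particular $\tau_k=M_k(\omega)/\omega^k$.

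The variables in Theorem 2 are invariant under rotations of the plane, and each $P_d$ is odd in $(w,\bar w)$. So the expansion holds for every oriented edge $e$, with $w=e/\omega$.

In (3), choose $\gamma$ by Lemma 6, so that it has at most $|\omega'|/\sin\delta$ edges. By Theorem 1, $\mathcal E$ does not depend on $\omega'$. We may therefore let the direction of $\omega'$ tend to that of $i\omega$. The error in Theorem 2 then contributes $O(\ell^{-2K-2})$ to $\mathcal E$. For odd $k>0$,
$$\frac1{\operatorname{Im}(\bar\omega\omega')}\sum_{e\in\gamma}w^k=\frac{M_k(\omega')}{\omega^k\operatorname{Im}(\bar\omega\omega')}\longrightarrow\frac{M_k(i\omega)}{\ell^2\omega^k}.$$
Since $|w|=1/\ell$, the polynomial $P_d$ contributes $\ell^{-d-1}$ times a trigonometric polynomial in $\arg\omega$. This proves the complete expansion.

The terms $\operatorname{Im}w$ and $|w|^2\operatorname{Im}w$ contribute $\ell^{-2}$ and $\ell^{-4}$. Write $M_3(z)=\eta_0z+\eta\bar z$. The term $\operatorname{Im}\{w(w^2-\tau_3)\}$ contributes
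$$\operatorname{Im}\frac{M_3(i\omega)-iM_3(\omega)}{\ell^2\omega^3}=-2\operatorname{Re}\frac\eta{\omega^4}.$$
On a rhombus with sides $z_1,z_2$ we have $\partial_{\bar z}\phi_3=-z_1^2z_2^2$, and $z_1^2z_2^2$ is the fourth power of the unit vector along either diagonal. Hence $-2\operatorname{Re}(\eta/\omega^4)=2\chi/\ell^4$. ∎

**Proof of Corollary 4.** Here $\nu_\infty=\rho(\pi/2)=(3\sqrt3-5)/2$ and $\chi=-\cos4\varphi$, so the displayed formulas follow from Theorem 3. The densities are invariant under $\varphi\mapsto-\varphi$ and $\varphi\mapsto\varphi+\pi/2$. Directions of long periods of each parity are dense, so every coefficient has the same symmetries. A trigonometric polynomial with these symmetries is a polynomial in $\cos4\varphi$. ∎

**Proof of Corollary 5.** Euler's formula on a finite piece of the cylinder gives
$$2\,\#\text{clusters}=N_c+N_{nc}+\#\text{black vertices}-\#\text{open edges}+O(1).$$
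Summing the angles at black corners shows that there are $\sum_R\theta_R/\pi+O(1)$ black vertices. The mean number of open edges is $\sum_Rp(\theta_R)$. So the cluster density is exactly the stated bulk term plus $\frac12(\mathcal E_c+\mathcal E_{nc})$. Now apply Theorem 3 with the last row of the table.

For $\mathbb Z^2$ rolled along an axis, the area per site is $2$, $\ell^2=2N^2$ and $\chi=1$. For the triangular lattice, the area per site is $3\sqrt3/2$, $\ell^2=3N^2$, and $\chi=0$ in every direction. ∎
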